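\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\VC}{\mathrm{VCdim}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fold}{Fold}

\title{Sharp VC Dimension of Contrastive Learning with Margin:\\
the Euclidean Constant and the $\ell_p$ Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

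\begin{document}
\maketitle

\begin{abstract}
In contrastive learning with margin $\alpha$, an embedding of $n$ items into $\R^d$ labels a triplet $(i,j,k)$ whenever one of $j,k$ is farther from the anchor $i$ than the other by a factor exceeding $1+\alpha$. \citet*{ACLM} recently showed that for Euclidean distances the VC dimension of this problem is $\Theta(n/\alpha^2)$ when $\max(n^{-1/2},d^{-1/2})\le\alpha\le1$. We strengthen their theorem in two ways. First, we determine the leading constant: as $\alpha\to0$, the VC dimension is at most $(\frac32+o(1))\,n/\alpha^2$ for all $n$ and $d$, and this is attained once $n$ and $d$ are large in terms of $\alpha$. Second, we remove the Euclidean hypothesis: for every $1\le p<\infty$, the VC dimension under the $\ell_p$ distance is $O_p(n\min\{n,\alpha^{-\max(2,p)}\})$ in every dimension, and this is tight for $d\ge\min\{n,\alpha^{-\max(2,p)}\}$. Thus linearly many samples suffice for $p>2$ as well, but the exponent of the margin changes from $2$ to $p$.
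\end{abstract}

\tableofcontents

\section{Introduction}

Contrastive learning builds a geometric representation of a dataset from comparisons. A sample $(i,j^+,k^-)$ says that the anchor $i$ should lie closer to $j$ than to $k$, and the learner must predict the outcome of comparisons it has not seen. We ask exactly how many samples this takes when the two distances are separated by a margin, and how the answer depends on the norm.

\subsection{Sample Complexity of Contrastive Learning}

We use the model of \citet*{AAEFY}, who study all $\ell_p$ distances. As in \citet{ACLM}, the margin is expressed through a partial concept class.

\begin{definition}[The class $\cH_p(n,d,\alpha)$]
Let $1\le p<\infty$ and $\alpha>0$. An embedding $x:[n]\to\R^d$ defines the classifier
\[
h_x(i,j,k)=\begin{cases}
+1&\text{if }\|x_i-x_k\|_p>(1+\alpha)\|x_i-x_j\|_p,\\
-1&\text{if }\|x_i-x_j\|_p>(1+\alpha)\|x_i-x_k\|_p,\\
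\phantom{+}\star&\text{otherwise,}
\end{cases}
\]
and $\cH_p(n,d,\alpha)$ is the set of all such classifiers. A set of $m$ triplets is \emph{shattered} if each labeling $\sigma\in\{\pm1\}^m$ is produced by some $h_x$. The VC dimension is the largest size of a shattered set.\footnote{\citet{ACLM} exclude embeddings with tied distances. This does not affect shattering, since strict inequalities survive a small perturbation.}
\end{definition}

The VC dimension of a partial class determines its PAC sample complexity up to logarithmic factors \citep{AHHM}. Without a margin, \citet{AAEFY} proved that it is $\Theta_p(n\min\{n,d\})$ for even $p$. With a margin and $p=2$, they proved the bounds $\Omega(n/\alpha)$ and $O(n\log n/\alpha^2)$. \citet{ACLM} closed this gap. Their upper bound is $Cn/\alpha^2$ for an unspecified constant $C$, and their construction shatters about $n/(32\alpha^2)$ triplets when $n$ and $d$ are large.

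\subsection{Our Contribution: the constant \texorpdfstring{$3/2$}{3/2}, and all \texorpdfstring{$\ell_p$}{lp} norms}

\paragraph{Our Main Results.} The first result gives the Euclidean VC dimension to first order.

\begin{theorem}[Sharp Euclidean constant]\label{th:euclid}
For every $\delta\in(0,1)$ there are $\alpha_0,C>0$ such that the following holds for $0<\alpha\le\alpha_0$. For all $n$ and $d$,
\[
\VC(\cH_2(n,d,\alpha))\le\Bigl(\frac32+\delta\Bigr)\frac n{\alpha^2}.
\]
If $n\ge\alpha^{-C}$ and $d\ge C\alpha^{-2}\log(1/\alpha)$, then also
\[
\VC(\cH_2(n,d,\alpha))\ge\Bigl(\frac32-\delta\Bigr)\frac n{\alpha^2}.
\]
\end{theorem}

The second result gives the optimal dimension-free bound for every finite $p$.

\begin{theorem}[All $\ell_p$ norms]\label{th:lp}
Let $1\le p<\infty$ and $q=\max(2,p)$. There are $c_p,C_p>0$ such that for all $n\ge3$, $d\ge1$ and $\alpha\in(0,1]$,
\[
c_p\,n\min\{n,d,\alpha^{-q}\}\le\VC(\cH_p(n,d,\alpha))\le C_p\,n\min\{n,\alpha^{-q}\}.
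\]
\end{theorem}

The upper bounds are proved in Sections~\ref{sec:euclid} and~\ref{sec:lp}, and the lower bounds in Section~\ref{sec:lower}.

The two sides of Theorem~\ref{th:lp} match when $d\ge\min\{n,\alpha^{-q}\}$. For even $p$, adding the $O_p(nd)$ bound of \citet{AAEFY} gives $\Theta_p(n\min\{n,d,\alpha^{-p}\})$ over the whole range of $n$, $d$ and $\alpha\le1$. The main content of the theorem is the upper bound for $p>2$; for $p<2$ the upper bound reduces to the Euclidean one.

\subsection{Further Related Work}

The exponent $\max(2,p)$ was found by \citet*{IJN} for a single $L_p$ ball with a margin. In their problem the data points are fixed and bounded, and only the center moves. In ours all $n$ points move, and the distances may occupy arbitrarily many scales.

Our proofs borrow several ideas. The potential function behind Lemma~\ref{lem:sdp} is a matrix-weighted form of the barrier of \citet{BSS}, modeled on the formula of \citet{Lehner} for free spectral edges. \citet{EJ} and \citet{Kathuria} recently used potentials of this kind in matrix discrepancy. Claim~\ref{clm:centers} combines the iteration of \citet{Gilbert} with sampling in the style of \citet{Clarkson}.

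For $p>2$, an oblivious sketch of $\ell_p$ distances needs size polynomial in $d$ \citep{BJKS}, so a random projection cannot play the role it has in \citet{ACLM}. We use a data-dependent sketch. It relies on exponential scaling \citep{Andoni}, which also underlies the average-distortion sketches of \citet{Bao}, and on a hierarchy of sampled points as in \citet{TZ}. We count its outputs layer by layer, following \citet{BMM}, and chain entropy bounds, following \citet{AAV}. The vectors in our Euclidean lower bound are the usual waves on a tree \citep{Nilli,FM}.

\section{Technical Overview}\label{sec:overview}

Fix a shattered set $\{(i_t,j_t,k_t)\}_{t=1}^m$. The three items in each triplet are necessarily distinct, and we write $v\in t$ if $v$ is one of them. Let $G$ be the graph on $[n]$ with edges $e_t=i_tj_t$ and $f_t=i_tk_t$. Given an embedding $x$ and an oriented edge $e=uv$, put $x(e)=x_u-x_v$ and $\ell_e=\|x(e)\|_p$. Like \citet{ACLM}, we prove upper bounds by showing that embeddings cannot correlate well with random labels.

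\subsection{Where \texorpdfstring{$3/2$}{3/2} comes from}

A family of $e^{o(m)}$ descriptions is too small to predict $m$ random labels, so we may treat $o(m)$ bits about the embedding as known. We spend them on a \emph{center} $\bar x_v$ for each item, chosen so that on nearly every edge
\[
\|x_v-\bar x_v\|^2+\|x_u-\bar x_v\|^2\le(1+o(1))\,\ell_{uv}^2 .
\]
Only the direction of $x_v-\bar x_v$ then remains free. Half the gradient of $\ell_{uv}^2$ with respect to this direction has norm $\|x_v-\bar x_v\|\,\|x_u-\bar x_v\|$, which is at most about $\ell_{uv}^2/2$. In a triplet with unit edges, the anchor lies on two edges and the other items on one each. The squared norms therefore add up to at most $1+\frac14+\frac14=\frac32$. A sharp inequality for semidefinite programs with random signs converts this into $2\alpha m\le(2+o(1))\sqrt{3nm/2}$.

\subsection{Where \texorpdfstring{$\alpha^{-p}$}{the exponent p} comes from}

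Dividing the coordinates by $p$-th roots of independent exponential variables turns an $\ell_p$ norm into an $\ell_\infty$ norm, in distribution. After this scaling, a unit vector has about $\delta^{-p}$ entries larger than $\delta$. We write each edge vector as a sum of a few shared vectors and record only their large entries. This gives all log-ratios of scaled lengths with root-mean-square error $O(\delta)$, using $O(n\delta^{-p})$ bits. Chaining over $\delta$ shows that the average correlation with random labels is $O((n/m)^{1/p})$, whereas shattering makes it $\log(1+\alpha)$.

\subsection{Two tools common to both proofs}

Distances can range over arbitrarily many scales, so we cannot afford to round them. We round ratios of distances and count the outcomes using the following bound.

\begin{fact}[\citealp{Warren}; see \citealp{GJ}]\label{fact:warren}
If $P\ge N\ge1$, then $P$ real polynomials of degree at most $\kappa$ in $N$ variables take at most $(8e\kappa P/N)^N$ sign vectors in $\{-,0,+\}^P$.
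\end{fact}

By allowing a larger dimension, we may also assume that every margin is met exactly.

\begin{lemma}[Exact margins]\label{lem:exact}
For every labeling $\sigma$ of a set shattered by $\cH_p(n,d,\alpha)$, there is an embedding $x^\sigma$ into $\ell_p^{2^md}$ with $\ell_{f_t}=(1+\alpha)^{\sigma_t}\ell_{e_t}>0$ for all $t$.
\end{lemma}
\begin{proof}
Associate with an embedding the vector $(\ell_{f_t}^p-(1+\alpha)^{p\sigma_t}\ell_{e_t}^p)_{t\le m}$. If the embedding realizes the labeling $\sigma'$, this vector lies in the open orthant with signs $\sigma'$. Choose one embedding for each $\sigma'$. Their vectors meet every open orthant, so no hyperplane separates them from $0$, and some convex combination of them is $0$. Scale each embedding by the $p$-th root of its weight and concatenate. The lengths are positive because $\ell_{e_t}+\ell_{f_t}>0$ in each embedding.
\end{proof}

\section{The Sharp Constant: Upper bound of Theorem~\ref{th:euclid}}\label{sec:euclid}

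Throughout this section norms are Euclidean, $\alpha$ is sufficiently small, and $\eta=\alpha^{1/10}$. Implied constants are absolute.

\begin{theorem}\label{th:euclid-upper}
As $\alpha\to0$, $\VC(\cH_2(n,d,\alpha))\le(\frac32+o(1))\,n/\alpha^2$, uniformly in $n$ and $d$.
\end{theorem}

We start with the inequality for random signs. For symmetric matrices, write $\ip{A,B}=\tr(AB)$.

\begin{lemma}[Semidefinite programs with random signs]\label{lem:sdp}
Let $M_t$ and $C_t$, for $t\in[m]$, be symmetric $N\times N$ matrices with $0\preceq C_t\preceq bI$. For $\nu>0$ let
\[
\cK=\{X\succeq0:\ \tr X\le\nu,\ \ M_tXM_t\preceq C_t\text{ for all }t\}.
\]
Then for uniform $\sigma\in\{\pm1\}^m$ and every $\lambda>b$,
\[
\E\max_{X\in\cK}\sum_t\sigma_t\ip{M_t,X}\le2\sqrt{\nu\Bigl(\lambda N+\frac{\lambda}{\lambda-b}\sum_t\tr C_t\Bigr)}.
\]
\end{lemma}
\begin{proof}
Replacing $C_t$ by $C_t+\varepsilon I$ and letting $\varepsilon\to0$, we may assume that $\cK$ contains a positive multiple of $I$. Put $\mu=\lambda/(\lambda-b)$ and $h(S)=\max_{X\in\cK}\ip{S,X}$. For $C\succ0$ define
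\[
\Phi(S,C)=\min_{Z\succ0}\ h(S+Z^{-1})+\ip{C,Z}.
\]
The minimum is attained, since the objective tends to infinity with $\tr Z+\tr Z^{-1}$. We claim that if $C\succeq\lambda I$, then
\begin{equation}\label{eq:step}
\tfrac12\Phi(S+M_t,C)+\tfrac12\Phi(S-M_t,C)\le\Phi(S,C+\mu C_t).
\end{equation}

Write $M=M_t$ and $C'=C+\mu C_t$, and let $Z$ attain $\Phi(S,C')$. The objective is a maximum, over the compact convex set $\cK$, of smooth convex functions of $Z$. By Danskin's theorem its subgradients have the form $C'-Z^{-1}XZ^{-1}$ with $X\in\cK$. One of them is zero, so $X=ZC'Z$ belongs to $\cK$. Consequently
\[
\lambda MZ^2M\preceq MXM\preceq C_t\preceq bI,
\]
that is, $\|ZM\|^2\le b/\lambda$ in operator norm. The symmetric matrix $B=Z^{1/2}MZ^{1/2}$ is similar to $ZM$, so $\|B\|^2\le b/\lambda<1$. Hence $Z_\pm=(Z^{-1}\mp M)^{-1}$ are positive definite, and
\[
\tfrac12(Z_++Z_-)=Z^{1/2}(I-B^2)^{-1}Z^{1/2}\preceq Z+\mu\,ZMZMZ.
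\]
Moreover $S\pm M+Z_\pm^{-1}=S+Z^{-1}$, and
\[
\ip{C,ZMZMZ}\le\ip{C',ZMZMZ}=\ip{MXM,Z}\le\ip{C_t,Z}.
\]
Using $Z_\pm$ as candidates for $\Phi(S\pm M,C)$ proves \eqref{eq:step}.

We have $h(S)\le\Phi(S,\lambda I)$. Applying \eqref{eq:step} for $t=m,\dots,1$ therefore gives $\E\,h(\sum_t\sigma_tM_t)\le\Phi(0,C)$ with $C=\lambda I+\mu\sum_tC_t$. Taking $Z=sI$ shows that $\Phi(0,C)\le\nu/s+s\tr C$, and we optimize over $s$.
\end{proof}

Next we bring embeddings into the form required by Lemma~\ref{lem:sdp}. A \emph{model} consists of a set $U\subseteq[m]$ and, for each $t\in U$, a number $c_t$ and symmetric $N\times N$ matrices $M_t$ and $C_t\succeq0$.

\begin{lemma}[Few models suffice]\label{lem:models}
Suppose that $m$ triplets are shattered, where $n\ge\alpha^{-6}$ and $n\le\alpha^2m\le3n$. There is a family of $\exp(O(m\eta\log(1/\eta)))$ models, all with $N\le2n$, $|U|\ge(1-\eta)m$ and $\tr C_t\le\frac32+O(\eta)$, that has the following property. For every labeling $\sigma$ there are a model in the family and a matrix $X\succeq0$ such that
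\begin{equation}\label{eq:feasible}
\tr X\le(1+\eta)n,\qquad M_tXM_t\preceq C_t\quad(t\in U),
\end{equation}
and $c_t+\ip{M_t,X}=2\alpha\sigma_t+O(\eta\alpha)$ for all $t\in U$.
\end{lemma}
\begin{proof}
We construct a model from each $\sigma$ and then count the models that arise.

\emph{Reducing the dimension.} If $\Gamma$ has $d'$ rows and independent $\mathcal N(0,1/d')$ entries, then $\ip{\Gamma y,\Gamma z}$ has mean $\ip{y,z}$ and variance at most $2\|y\|^2\|z\|^2/d'$. Apply such a matrix with $d_1=\lceil\alpha^{-5/2}\rceil$ rows to the embedding $x^\sigma$ of Lemma~\ref{lem:exact}. By Chebyshev's inequality, a given squared length is preserved within a factor $1\pm\eta\alpha$ except with probability $2\eta^3$. So there is an embedding $x:[n]\to\R^{d_1}$ in which all but $\eta m/2$ triplets satisfy
\begin{equation}\label{eq:ratio}
\ell_{e_t}>0,\qquad \ell_{f_t}^2/\ell_{e_t}^2=1+2\alpha\sigma_t+O(\eta\alpha).
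\end{equation}
We discard the other triplets.

\emph{Centering.} We use the following claim, proved in Appendix~\ref{app:centers}.

\begin{claim}\label{clm:centers}
Let $r=\lceil4/\eta^2\rceil+2$. There are a set $S$ of at most $3r\alpha n$ items, a set $F$ of at most $3rn/\alpha$ edges of $G$, and points $\bar x_v$ for $v\in[n]$, with two properties. Each $\bar x_v$ is a linear combination of at most $r$ points $x_w$, where $w\in S$ is a neighbor of $v$. For each edge $uv\notin F$, in both orientations,
\begin{equation}\label{eq:center}
\|x_v-\bar x_v\|^2+\|x_u-\bar x_v\|^2\le(1+2\eta)\ell_{uv}^2.
\end{equation}
\end{claim}

Write $x_v-\bar x_v=\rho_v\zeta_v$ with $\rho_v\ge0$ and $\|\zeta_v\|=1$. For $e=uv\notin F$ and $g=\bar x_u-\bar x_v$, expand
\[
\ell_e^2=(\rho_u^2+\rho_v^2+\|g\|^2)+2\rho_u\ip{g,\zeta_u}-2\rho_v\ip{g,\zeta_v}-2\rho_u\rho_v\ip{\zeta_u,\zeta_v}.
\]
For $e\in F$, treat all of $\ell_e^2$ as a constant term. Subtracting the two expansions for a triplet gives
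\begin{equation}\label{eq:expand}
\ell_{f_t}^2-\ell_{e_t}^2=a_t+2\sum_{v\in t}\ip{a_{t,v},\zeta_v}+\sum_{u,v\in t,\ u\ne v}a_{t,uv}\ip{\zeta_u,\zeta_v},
\end{equation}
with scalars $a_t$ and $a_{t,uv}=a_{t,vu}$ and vectors $a_{t,v}\in\R^{d_1}$. By \eqref{eq:ratio} and \eqref{eq:center}, all of these have size $O(\ell_{e_t}^2)$. Half the gradient of the right side in $\zeta_v$ is
\[
b_{t,v}:=a_{t,v}+\sum_{u\in t,\ u\ne v}a_{t,uv}\zeta_u=\sum_{u:\ uv\in\{e_t,f_t\}\setminus F}\pm\rho_v(\bar x_v-x_u).
\]
By \eqref{eq:center} and the AM--GM inequality, each term of the last sum has norm at most $(\frac12+\eta)\ell_{uv}^2$. There are at most two terms for the anchor and at most one for each other item. Thus
\begin{equation}\label{eq:threehalves}
\sum_{v\in t}\|b_{t,v}\|^2\le\Bigl(\frac32+O(\eta)\Bigr)\ell_{e_t}^4.
\end{equation}

\emph{Defining the model.} Take a second Gaussian matrix $\Gamma$, with $\lceil1/\alpha\rceil$ rows, and put $\Lambda_t=\|\Gamma x(e_t)\|^2$. Except with probability $O(\alpha/\eta^2)$, a given triplet satisfies
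\[
|\Lambda_t-\ell_{e_t}^2|\le\eta\ell_{e_t}^2,\qquad
|\ip{\Gamma b_{t,u},\Gamma b_{t,v}}-\ip{b_{t,u},b_{t,v}}|\le\eta\ell_{e_t}^4\quad(u,v\in t).
\]
Fix $\Gamma$ for which at most $\eta m/2$ further triplets fail, and let $U$ consist of those that remain. For $t\in U$, round down to multiples of $\alpha^5$ the entries of
\begin{equation}\label{eq:rounded}
\frac{a_t}{\Lambda_t},\qquad\frac{a_{t,uv}}{\Lambda_t},\qquad\frac{a_{t,v}}{\Lambda_t},\qquad
\Bigl(\frac{\ip{\Gamma b_{t,u},\Gamma b_{t,v}}}{\Lambda_t^2}\Bigr)_{u,v\in t}.
\end{equation}
Call the results $c_t$, $\hat a_{t,uv}$, $\hat a_{t,v}$ and $\hat B_t$. Each rounding error has norm $O(\alpha^3)$.

Let $N=n+d_1$ and $L=\sqrt{d_1}/\eta$. Let $X$ be the Gram matrix of
\[
(\xi_1,\dots,\xi_N)=(\zeta_1,\dots,\zeta_n,L\mathbf e_1,\dots,L\mathbf e_{d_1}),
\]
where the $\mathbf e_c$ are the standard basis vectors. Then $\tr X=n+d_1^2/\eta^2\le(1+\eta)n$. Let $M_t$ have the entry $\hat a_{t,uv}$ at $(u,v)$, the entry $(\hat a_{t,v})_c/L$ at $(v,n+c)$ and $(n+c,v)$, and zeros elsewhere. By \eqref{eq:expand} and \eqref{eq:ratio},
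\[
c_t+\ip{M_t,X}=(\ell_{f_t}^2-\ell_{e_t}^2)/\Lambda_t+O(\alpha^3)=2\alpha\sigma_t+O(\eta\alpha).
\]

The matrix $M_tXM_t$ is the Gram matrix of the vectors $\sum_{s'}(M_t)_{ss'}\xi_{s'}$ for $s\in[N]$. For $s=v\in t$ this vector is $b_{t,v}/\Lambda_t+O(\alpha^3)$. For the other $s\le n$ it is zero. The vectors with $s>n$ have total squared norm $O(L^{-2})$. Since $\|y+z\|^2\le(1+\eta)\|y\|^2+(1+1/\eta)\|z\|^2$, a large absolute constant $A$ gives
\[
M_tXM_t\preceq C_t:=(1+\eta)(\hat B_t+A\eta I_3)\ \oplus\ \frac{A}{\eta L^2}I_{d_1}.
\]
Here the blocks sit on the three items of $t$ and on the last $d_1$ indices, and $C_t$ is zero elsewhere. By \eqref{eq:threehalves}, $\tr C_t\le\frac32+O(\eta)$.

\emph{Counting.} Fix $U$, $F$, and the set of oriented edges $vw$ such that $x_w$ is used in $\bar x_v$. The last two sets and the complement of $U$ have size at most $\eta m$, so there are $\exp(O(m\eta\log(1/\eta)))$ choices. Now regard the following as real variables:
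\begin{itemize}
\item the coordinates of the points $x_w$ used in the centers, and their coefficients;
\item the numbers $\rho_v$ and the coordinates of $\Gamma x_v$ and $\Gamma\bar x_v$, for $v\in[n]$;
\item the numbers $\ell_e^2$ for $e\in F$.
\end{itemize}
There are $O(r\alpha nd_1+rn/\alpha)=O(\eta^3m)$ variables. Every entry in \eqref{eq:rounded} is $O(1)$ and is a ratio of polynomials of bounded degree in these variables, with positive denominator. Its rounding is therefore determined by the signs of $O(\alpha^{-5})$ polynomials of bounded degree. In total there are $m\alpha^{-O(1)}$ polynomials, so Fact~\ref{fact:warren} leaves $\exp(O(\eta^3m\log(1/\alpha)))$ possible models for each choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:euclid-upper}]
Suppose that for some $\delta\in(0,1)$ and arbitrarily small $\alpha$ there is a shattered set with $m\ge(\frac32+\delta)n/\alpha^2$. A union of copies on disjoint sets of items is also shattered, so we may assume that $n\ge\alpha^{-6}$. Delete triplets until $m=\lceil(\frac32+\delta)n/\alpha^2\rceil$.

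For each model of Lemma~\ref{lem:models}, define
\[
\Psi(\sigma)=\max_X\sum_{t\in U}\sigma_t\bigl(c_t+\ip{M_t,X}\bigr),
\]
where $X\succeq0$ is subject to \eqref{eq:feasible} and to $|c_t+\ip{M_t,X}|\le3\alpha$ for $t\in U$. We ignore models with no feasible $X$. For uniform $\sigma$, the terms $\sigma_tc_t$ have mean zero. Lemma~\ref{lem:sdp} with $b=2$ and $\lambda=1/\alpha$ thus gives $\E\Psi\le(2+o(1))\sqrt{3nm/2}$.

Changing one sign changes $\Psi$ by at most $6\alpha$. By the bounded differences inequality \citep{McDiarmid},
\[
\Prob\bigl[\Psi>\E\Psi+\eta^{1/3}\alpha m\bigr]\le\exp(-\eta^{2/3}m/18).
\]
Since $\eta\log(1/\eta)=o(\eta^{2/3})$, some $\sigma$ avoids this event in every model. By Lemma~\ref{lem:models}, the same $\sigma$ has $\Psi(\sigma)\ge(2-o(1))\alpha m$ in some model. Hence $\alpha m\le(1+o(1))\sqrt{3nm/2}$, which contradicts the choice of $m$.
\end{proof}

\section{Beyond Euclidean Distance: Upper bound of Theorem~\ref{th:lp}}\label{sec:lp}

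In this section implied constants depend only on $p$.

\begin{theorem}\label{th:lp-upper}
For $1\le p<\infty$ and $\alpha\in(0,1]$, $\VC(\cH_p(n,d,\alpha))=O(n\min\{n,\alpha^{-\max(2,p)}\})$.
\end{theorem}

We first bound the correlation of a vector of low entropy with random labels. Write $\Ent$ for Shannon entropy, in nats.

\begin{lemma}\label{lem:entropy}
If $\sigma$ is uniform on $\{\pm1\}^m$ and $Y\in\R^m$ is a finitely valued random vector on the same probability space, then $\E\ip{\sigma,Y}\le\sqrt{2\Ent(Y)\,\E\|Y\|_2^2}$.
\end{lemma}
\begin{proof}
Let $p_y=\Prob[Y=y]$. For $\lambda>0$, Jensen's inequality gives
\[
\exp\bigl(\lambda\,\E[\ip{\sigma,y}\mid Y=y]\bigr)\le\E e^{\lambda\ip{\sigma,y}}/p_y\le e^{\lambda^2\|y\|_2^2/2}/p_y.
\]
Optimizing over $\lambda$ bounds the conditional mean by $\|y\|_2\sqrt{2\log(1/p_y)}$. Average over $y$ and apply Cauchy--Schwarz.
\end{proof}

Now let $p>2$ and fix a shattered set for which $D=m/n$ is sufficiently large in terms of $p$. Put $Q=D^{(p-2)/(4p)}$. Let $\sigma$ be uniform, and let $x=x^\sigma$ be given by Lemma~\ref{lem:exact}. Independently, draw exponential variables $E_c$ of mean $1$, one for each coordinate, and set $(Wz)_c=z_c/E_c^{1/p}$. For a fixed vector $z$ and $u>0$,
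\begin{equation}\label{eq:maxstable}
\Prob\bigl[\|Wz\|_\infty\le u\bigr]=e^{-\|z\|_p^p/u^p},\qquad\Prob\bigl[|(Wz)_c|\ge u\bigr]\le|z_c|^p/u^p.
\end{equation}
Define $Z_e=\|Wx(e)\|_\infty$ and $\psi_t=\log(Z_{f_t}/Z_{e_t})$. Given $\sigma$, each $(\ell_e/Z_e)^p$ is exponential with mean $1$. Therefore $\E[\psi_t\mid\sigma]=\log(\ell_{f_t}/\ell_{e_t})$, and
\begin{equation}\label{eq:advantage}
\E\ip{\sigma,\psi}=m\log(1+\alpha).
\end{equation}

\begin{lemma}[Sketching the ratios]\label{lem:sketch}
For each power of two $K\in[Q^3,D]$ there is a finitely valued random vector $\psi^K$ with
\[
\|\psi^K\|_\infty=O(\log D),\qquad\Ent(\psi^K)=O(nK),\qquad\E\|\psi^K-\psi\|_2^2=O(mK^{-2/p}).
\]
\end{lemma}
\begin{proof}
Put $\delta=K^{-1/p}$.

\emph{Step 1: a hierarchy.} For each $\sigma$ we fix graphs $G_l$ on sets $V_l$, starting with $G_0=G$ and $V_0=[n]$. Let $\theta_0=Q^{-2}$, and let $\theta_l=Q^{-1}$ for $l\ge1$. Include each vertex of $V_l$ in $V_{l+1}$ independently with probability $\theta_l$. For $a\in V_{l+1}$ put $\pi_l(a)=a$. For any other $a\in V_l$, let $\pi_l(a)$ be a $G_l$-neighbor in $V_{l+1}$ that is nearest to $a$ in the embedding, if there is one. Put $w_l(a)=x_a-x_{\pi_l(a)}$.

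An edge $ab$ of $G_l$ is \emph{stored} if for one of its endpoints, say $a$, either $\pi_l(a)$ is undefined or $\|x_a-x_b\|_p<\|w_l(a)\|_p$. Scanning the neighbors of $a$ in order of distance shows that $a$ causes at most $1/\theta_l$ edges to be stored, in expectation. By Markov's inequality we can fix a sample with $|V_{l+1}|\le3\theta_l|V_l|$ and at most $3|V_l|/\theta_l$ stored edges. The edges of $G_{l+1}$ are the pairs $\pi_l(a)\pi_l(b)$ for unstored edges $ab$, with loops omitted.

Call the vectors $w_l(a)$ and the difference vectors of the stored edges the \emph{atoms} of level $l$. For $l\ge1$ we have $|V_l|\le3^lQ^{-l-1}n$. So the process ends, and the number of atoms of level $l$ is at most
\[
N_0=4nQ^2,\qquad N_l=4n(3/Q)^l\quad(l\ge1).
\]
An edge $e=a_0b_0$ of $G$ follows the trajectory $(a_{l+1},b_{l+1})=(\pi_l(a_l),\pi_l(b_l))$ until, at some level $J$, it is stored or becomes a loop. The vectors $z_l=x_{a_l}-x_{b_l}$ satisfy, for $l<J$,
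\begin{equation}\label{eq:trajectory}
z_l=z_{l+1}+w_l(a_l)-w_l(b_l),\qquad\|w_l(a_l)\|_p,\|w_l(b_l)\|_p\le\|z_l\|_p.
\end{equation}
In particular $\|z_l\|_p\le3^l\ell_e$ for $l\le J$. The vector $z_J$ is zero or, up to sign, an atom.

\emph{Step 2: sparse approximation at levels $l\ge1$.} Let $y^*_s$ be the $s$-th largest absolute value of an entry of $y$, or $0$ if there are fewer than $s$ entries. Let $\tau_s(y)$ keep the entries of absolute value greater than $y_s^*$ and set the rest to zero. Then $\tau_s(y)$ has fewer than $s$ nonzero entries, and for any $y'$,
\begin{equation}\label{eq:threshold}
\|\tau_s(y)-y'\|_\infty\le(y')^*_s+2\|y-y'\|_\infty.
\end{equation}
A union bound over sets of $s$ coordinates in \eqref{eq:maxstable} gives
\begin{equation}\label{eq:order}
\Prob\bigl[(Wz)^*_s>3s^{-1/p}\|z\|_p\bigr]\le(s/3^p)^s/s!\le2^{-s}.
\end{equation}
Let $s_l=K\lceil12^p\rceil^l$. For an edge $e$ with $J\ge1$, define $y_J=\tau_{s_J}(Wz_J)$ and
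\begin{equation}\label{eq:recursion}
y_l=\tau_{s_l}(y_{l+1})+\tau_{s_l}(Ww_l(a_l))-\tau_{s_l}(Ww_l(b_l))\qquad(1\le l<J).
\end{equation}
Put $\varepsilon_l=\|y_l-Wz_l\|_\infty$ and $\varepsilon_{J+1}=0$. By \eqref{eq:trajectory}--\eqref{eq:order}, except with probability $O(2^{-K})$ we have $\varepsilon_l\le2\varepsilon_{l+1}+27\cdot4^{-l}\delta\ell_e$ for all $1\le l\le J$. In that case
\begin{equation}\label{eq:upperlevels}
\|y_1-Wz_1\|_\infty\le14\delta\ell_e.
\end{equation}

\emph{Step 3: short names for coordinates.} Give each coordinate an independent uniformly random bit string as its name. Let $\beta_l=\lceil\log_2(2^lDs_l^2)\rceil=O(l\log D)$. Let $\Pi_l$ be the linear map that adds up entries whose names agree in the first $\beta_l$ bits; its output is indexed by these prefixes. It also applies to vectors indexed by longer prefixes, and $\Pi_l\Pi_{l+1}=\Pi_l$. Define $\hat y_J=\Pi_Jy_J$ and
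\begin{equation}\label{eq:hashed}
\hat y_l=\Pi_l\tau_{s_l}(\hat y_{l+1})+\Pi_l\tau_{s_l}(Ww_l(a_l))-\Pi_l\tau_{s_l}(Ww_l(b_l))\qquad(1\le l<J).
\end{equation}
The support of $y_l$ has size at most $3s_l$ and is independent of the names. So, except with probability $O(1/D)$, for every $l$ the coordinates in this support have distinct $\beta_l$-bit prefixes. We then say that $e$ has \emph{no collision}. In that case $\Pi_l$ only relabels the nonzero entries of $y_l$, and downward induction using \eqref{eq:recursion} gives $\hat y_l=\Pi_ly_l$.

\emph{Step 4: level $0$.} Names as long as those in Step 3 would cost a logarithmic factor here. Instead, use the first $\log_2K$ bits to divide the coordinates into $K$ buckets. Let $\Fold(y)\in\R^K$ list an entry of largest absolute value from each bucket. Ties favor the positive entry, and an empty bucket gives $0$. Since $2^{\beta_1}\ge K$, this operation also applies to $\hat y_1$. If $e$ has no collision, then $\Fold(\hat y_1)=\Fold(y_1)$.

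Put $r_v=\delta\|w_0(v)\|_p$, and let $\kappa_v\in\mathbb Z^K$ be a nearest integer vector to $\Fold(Ww_0(v))/r_v$. If $w_0(v)$ is zero or undefined, set $r_v=0$ and $\kappa_v=0$. Estimate $Z_e$ by
\[
\hat Z_e=Z_e\quad\text{if }J=0,\qquad
\hat Z_e=\bigl\|\Fold(\hat y_1)+r_{a_0}\kappa_{a_0}-r_{b_0}\kappa_{b_0}\bigr\|_\infty\quad\text{if }J\ge1.
\]
Let $R=1+\log D$. To obtain $\psi_t^K$, clip $\log(\hat Z_{f_t}/\hat Z_{e_t})$ to $[-R,R]$ and round down to a multiple of $\delta$. If either estimate is zero, put $\psi^K_t=0$.

\emph{Step 5: the error.} We use the following claim, proved in Appendix~\ref{app:fold}.

\begin{claim}\label{clm:fold}
Let $z,z',z''$ be fixed vectors with $\ell=\|z+z'-z''\|_p>0$ and $\|z\|_p+\|z'\|_p+\|z''\|_p\le5\ell$. Put $Z=\|W(z+z'-z'')\|_\infty$. There is a random variable $Y\ge0$, with $\Prob[Y>s]=O((\delta/s)^p)$ for all $s>0$, such that
\[
\bigl|\,\|\Fold(y)+\Fold(Wz')-\Fold(Wz'')+\xi\|_\infty-Z\,\bigr|\le YZ
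\]
whenever $\|y-Wz\|_\infty\le14\delta\ell$ and $\|\xi\|_\infty\le\delta\ell$.
\end{claim}

Condition on $\sigma$. For an edge $e$ with $J\ge1$, apply the claim to $z_1$, $w_0(a_0)$ and $w_0(b_0)$, with $\xi$ the rounding error from Step 4, and call the resulting variable $Y_e$. If $J=0$, put $Y_e=0$. Since $p>2$, we have $\E Y_e^2=O(\delta^2)$.

Call $t$ \emph{bad} if one of its two edges violates \eqref{eq:upperlevels}, has a collision, or has $Y_e>\frac12$. This has probability $O(1/K)$. Let $\bar\psi_t$ be $\psi_t$ clipped to $[-R,R]$. If $t$ is not bad, then $|\psi^K_t-\bar\psi_t|\le\delta+2Y_{e_t}+2Y_{f_t}$. Thus
\[
\E(\psi^K_t-\bar\psi_t)^2=O(\delta^2+R^2/K)=O(\delta^2),
\]
because $K^{1-2/p}$ is at least a fixed positive power of $D$. An exponential variable $E$ satisfies $\Prob[|\log E|>s]\le2e^{-s}$, so $\Prob[|\psi_t|>1+s]\le4e^{-s}$. Hence $\E(\psi_t-\bar\psi_t)^2=O(1/D)=O(\delta^2)$, and the error bound follows.

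\emph{Step 6: the entropy.} For each atom $z$ of level $l\ge1$, write $\tau_{s_l}(Wz)$ as a list of $s_l$ pairs consisting of a $\beta_l$-bit prefix and a value, padding with zero values. Then $\psi^K$ is a function of the following data. The \emph{discrete data} are the hierarchy, the prefixes in these lists, and the vectors $\kappa_v$. The \emph{real data} are the values in the lists, the numbers $r_v$, and the numbers $Z_e$ for edges stored at level $0$.

Given $G_l$, the next step of the hierarchy is specified by the subset $V_{l+1}$ of $V_l$ and by two sets of at most $N_l$ among the at most $4m$ oriented edges. This takes $O(N_l(l+1)\log D)$ bits. The prefixes of level $l$ take at most $N_ls_l\beta_l$ bits. With $B=3\lceil12^p\rceil$ we have $N_ls_l=4nK(B/Q)^l$, and we may assume $Q\ge2B$. Since $Q^2\le K/Q$, the total over all levels is $O(nK\log D/Q)=O(nK)$.

By \eqref{eq:maxstable}, a given entry of $\Fold(Ww_0(v))$ exceeds $sr_v$ in absolute value with probability at most $1/(Ks^p\delta^p)=s^{-p}$. So each entry of $\kappa_v$ is an integer variable with bounded mean absolute value, and hence with bounded entropy. Altogether the discrete data have entropy $O(nK)$.

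It remains to count the values of $\psi^K$ for fixed discrete data. The levels $l$ and above have at most $\nu_l=8nK(B/Q)^l$ real variables, for $l\ge1$. We partition the space of real data into cells, working from the top level down. Suppose that on each current cell, each $\hat y_l$ is supported on at most $3s_l$ fixed positions, and its entries are linear forms in these $\nu_l$ variables. Split the cell according to the signs of these entries and of their pairwise sums and differences, taken within each $\hat y_l$. This uses $O(ms_l^2)$ linear forms. On each new cell, $\tau_{s_{l-1}}$ selects fixed entries of $\hat y_l$ if $l\ge2$, so \eqref{eq:hashed} gives the same property at level $l-1$. If $l=1$, then $\Fold$ selects fixed entries. By Fact~\ref{fact:warren}, level $l$ multiplies the number of cells by at most $\exp(O(\nu_l\,l\log D))$.

After these splits, each $\hat Z_e$ is the largest absolute value of at most $K$ linear forms, and there are at most $\nu_1+N_0=O(nK/Q)$ variables in all. The signs of $mD^{O(1)}$ further linear forms determine these maxima, their vanishing, and their clipped and rounded log-ratios. By Fact~\ref{fact:warren} again, the logarithm of the number of values of $\psi^K$ is
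\[
O\Bigl(\sum_{l\ge1}\nu_l\,l\log D+\frac{nK}{Q}\log D\Bigr)=O(nK).
\]
Adding the entropy of the discrete data gives $\Ent(\psi^K)=O(nK)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lp-upper}]
For a fixed anchor, the pairs $\{j_t,k_t\}$ in a shattered set form a forest, since a cycle could be labeled with a cyclic chain of strict inequalities. Hence $m\le n^2$.

If $p\le2$, then $\|y-z\|_p^{p/2}$ is a Euclidean distance on every finite set \citep{Schoenberg}. A set shattered in $\ell_p$ is therefore shattered in $\ell_2$ with margin $(1+\alpha)^{p/2}-1\ge\alpha/3$. Theorem~\ref{th:euclid-upper} and monotonicity in the margin give $m=O(n/\alpha^2)$.

Let $p>2$. If $D$ is bounded there is nothing to prove. Otherwise let $K_0$ and $K_1$ be the smallest and largest powers of two in $[Q^3,D]$, and write
\[
\psi=\psi^{K_0}+\sum_{K_0\le K<K_1}(\psi^{2K}-\psi^K)+(\psi-\psi^{K_1}),
\]
with the sum over powers of two. Bound the correlation of the last term with $\sigma$ by Cauchy--Schwarz, and that of each other term by Lemma~\ref{lem:entropy}. Together with \eqref{eq:advantage} and Lemma~\ref{lem:sketch}, this gives
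\[
\log(1+\alpha)=O\Bigl(\sqrt{\frac{Q^3}D}\,\log D+\sum_{K_0\le K<K_1}K^{-1/p}\sqrt{\frac KD}+D^{-1/p}\Bigr)=O(D^{-1/p}).
\]
Here we used $Q^{3/2}=D^{\frac34(\frac12-\frac1p)}$, and the fact that the sum is an increasing geometric series. Thus $D=O(\alpha^{-p})$.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

Both constructions compare an anchor with two antipodal points. To reach the constant $\frac32$, we let both the anchors and the antipodal pairs depend on the labels.

\begin{theorem}
For every $\delta\in(0,1)$ there are $\alpha_0,C>0$ such that $\VC(\cH_2(n,d,\alpha))\ge(\frac32-\delta)n/\alpha^2$ whenever $\alpha\le\alpha_0$, $n\ge\alpha^{-C}$ and $d\ge C\alpha^{-2}\log(1/\alpha)$.
\end{theorem}
\begin{proof}
Let $R$ be a large integer depending on $\delta$, and let $a=\lfloor(1-\delta/3)\cdot9/(4\alpha^2)\rfloor$. By \citet{ES}, there is a $4a$-regular graph of girth at least $2R+2$ on $b\le4(4a)^{2R+2}$ vertices. Take its bipartite double cover and split each left vertex into four vertices of degree $a$. Neither operation lowers the girth. The result has $4b$ left vertices of degree $a$ and $b$ right vertices of degree $4a$.

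Create one item for each left vertex $u$, two items $v',v''$ for each right vertex $v$, and a triplet $(u,v',v'')$ for each edge $uv$. This gives $4ab$ triplets on $6b$ items.

Fix a labeling $\sigma$ of the edges. For vertices $v,w$ at distance at most $R$, let $\sigma(v,w)$ be the product of the labels on the unique shortest path between them. Let $N_r(v)$ be the number of vertices at distance $r$ from $v$. For every vertex $v$, define the unit vector
\[
y_v=\frac1{\sqrt{R+1}}\sum_{r=0}^R\frac1{\sqrt{N_r(v)}}\sum_{\mathrm{dist}(v,w)=r}\sigma(v,w)\,\mathbf e_w.
\]
Consider an edge $uv$ and $r<R$. By the girth and the degrees, the number of vertices $w$ at distance $r$ from $v$ and $r+1$ from $u$ equals $N_{r+1}(u)/\deg u$, and it is at least $(1-1/a)N_r(v)$. Each such $w$ has $\sigma(u,w)\sigma(v,w)=\sigma_{uv}$. Together they contribute at least $\frac1{R+1}\sqrt{(1-1/a)/\deg u}$ to $\sigma_{uv}\ip{y_u,y_v}$. The same holds with $u$ and $v$ exchanged. No other vertices contribute, because the graph is bipartite. Hence, for large $R$ and small $\alpha$,
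\[
\sigma_{uv}\ip{y_u,y_v}\ge\frac R{R+1}\sqrt{1-\frac1a}\,\Bigl(\frac1{\sqrt a}+\frac1{\sqrt{4a}}\Bigr)\ge\gamma:=\Bigl(1+\frac\delta{10}\Bigr)\alpha.
\]

Set $x_u=y_u$, $x_{v'}=y_v$ and $x_{v''}=-y_v$. Each triplet then has the required orientation, with distance ratio at least $\sqrt{(1+\gamma)/(1-\gamma)}\ge1+\gamma$. By the lemma of \citet{JL}, we can map the $6b$ points into dimension $O(\delta^{-2}\alpha^{-2}\log b)$ while changing distances by factors within $1\pm\delta\alpha/100$. All ratios remain above $1+\alpha$, so the set is shattered in that dimension.

Finally, take $\lfloor n/(6b)\rfloor$ disjoint copies. Each has $2a/3\ge(\frac32-\frac\delta2)\alpha^{-2}-1$ triplets per item, and $b\le\alpha^{-O(R)}$. The theorem follows for a large enough $C$.
\end{proof}

For general $p$ we fix the antipodal pairs and let each anchor solve its own classification problem, as in the lower bound of \citet{ACLM}; compare also \citet{IJN}.

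\begin{theorem}\label{th:lp-lower}
Let $1\le p<\infty$ and $q=\max(2,p)$. For $n\ge3$, $d\ge1$ and $\alpha\in(0,1]$, we have $\VC(\cH_p(n,d,\alpha))=\Omega_p(n\min\{n,d,\alpha^{-q}\})$.
\end{theorem}
\begin{proof}
For each $K\ge1$ we find vectors $h_1,\dots,h_K$ in dimension $O(K)$ such that every $\sigma\in\{\pm1\}^K$ admits a point $x$ with
\begin{equation}\label{eq:anchor}
\|x+\sigma_lh_l\|_p>(1+cK^{-1/q})\,\|x-\sigma_lh_l\|_p\qquad(l\in[K]),
\end{equation}
where $c>0$ depends only on $p$.

For $p\ge2$, take $h_l=\mathbf e_l$, $s=K^{-1/p}$ and $x=s\sigma$. The $p$-th powers of the two norms in \eqref{eq:anchor} differ by $(1+s)^p-(1-s)^p\ge s$, and the smaller one is at most $2$. This gives \eqref{eq:anchor}.

For $p<2$, we use a theorem of \citet{Schechtman}: for some $d'=O(K)$ there are $h_l\in\{\pm1\}^{d'}$ with $\|\sum_l\lambda_lh_l\|_1\ge c'd'\|\lambda\|_2$ for all $\lambda\in\R^K$, where $c'>0$ is absolute. By the minimax theorem, with $\lambda$ ranging over probability vectors,
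\[
\max_{b\in[-1,1]^{d'}}\min_l\sigma_l\ip{h_l,b}=\min_\lambda\Bigl\|\sum_l\lambda_l\sigma_lh_l\Bigr\|_1\ge\frac{c'd'}{\sqrt K}.
\]
Take an optimal $b$, and choose $x_i\in[-1,1]$ with $|1+x_i|^p-|1-x_i|^p=b_i$ for each $i$. The $p$-th powers of the two norms now differ by $\sigma_l\ip{h_l,b}$, and both are at most $2^pd'$. This again gives \eqref{eq:anchor}.

Let $K=\lfloor c''\min\{n,d,\alpha^{-q}\}\rfloor$ for a small constant $c''$ depending on $p$. If $K\ge1$, place items $j_l$ and $k_l$ at $h_l$ and $-h_l$, and use the other $n-2K$ items as anchors. By \eqref{eq:anchor}, applied to each anchor separately, the $K(n-2K)\ge Kn/2$ triplets $(i,j_l,k_l)$ are shattered. If $K=0$, it suffices to shatter $n-2$ triplets $(i,j,k)$. For this, place $j$ and $k$ at $1$ and $-1$ on a line, and put each anchor next to the one its label requires.
\end{proof}

\section*{Conclusion}

The Euclidean VC dimension of contrastive learning with a small margin is $(\frac32+o(1))n/\alpha^2$ for large $n$ and $d$. Under the $\ell_p$ distance, the optimal dimension-free bound is $\Theta_p(n\min\{n,\alpha^{-\max(2,p)}\})$.

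Two ranges remain open. First, we do not know whether the constant $\frac32$ is already attained when $\alpha^2\min(n,d)\to\infty$, since our construction needs a graph of large girth. In that range the constant lies between $1$ and $\frac32$: for $p=2$, the construction in Theorem~\ref{th:lp-lower} has distance ratio above $1+K^{-1/2}$, so it allows $K=\lfloor\alpha^{-2}\rfloor$. Second, when $p$ is not an even integer and $d\ll\min\{n,\alpha^{-\max(2,p)}\}$, our bounds do not determine the order of the VC dimension.

\section*{AI Disclosure}

This paper, including its proofs, was produced by an AI model. It has not been checked by a human referee or a proof assistant.

\appendix

\section{Finding Centers}\label{app:centers}

\begin{proof}[Proof of Claim~\ref{clm:centers}]
Draw sets $S_1,\dots,S_r$, including each item in each set independently with probability $\alpha$, and let $S$ be their union. We treat each item $v$ separately, translating so that $x_v=0$.

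In round $1$, let $c_1$ be the position of a nearest neighbor of $v$ in $S_1$, and put into $F$ all edges at $v$ that are shorter than $\|c_1\|$. If $v$ has no neighbor in $S_1$, put all its edges into $F$, let $\bar x_v$ be the empty combination, and stop. This round adds at most $1/\alpha$ edges in expectation.

Start from $c=c_1$. In round $s\ge2$, call a neighbor $u$ a \emph{violator} if $\|x_u\|\ge\|c_1\|$ and $\ip{c,c-x_u}>\eta\|x_u\|^2$. If $S_s$ contains a violator $u$, replace $c$ by the point of least norm on the line through $c$ and $x_u$. Otherwise put the edges to all violators into $F$, set $\bar x_v=c$, and stop. A round with $k$ violators adds $k(1-\alpha)^k\le1/\alpha$ edges in expectation.

Since $\|c\|\le\|c_1\|\le\|x_u\|$, each replacement lowers $\|c\|^2$ by
\[
\frac{\ip{c,c-x_u}^2}{\|c-x_u\|^2}>\frac{\eta^2\|x_u\|^2}4\ge\frac{\eta^2\|c_1\|^2}4.
\]
There are therefore at most $4/\eta^2$ replacements, and the process stops within $r$ rounds. The point $\bar x_v$ is an affine combination of at most $r$ sampled neighbors, so the translation is harmless. Every edge $uv\notin F$ satisfies
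\[
\|c\|^2+\|x_u-c\|^2=\|x_u\|^2+2\ip{c,c-x_u}\le(1+2\eta)\|x_u\|^2,
\]
which is \eqref{eq:center}. Finally, $\E|S|\le r\alpha n$ and $\E|F|\le rn/\alpha$. By Markov's inequality, both size bounds hold together with probability at least $\frac13$.
\end{proof}

\section{Folding into Buckets}\label{app:fold}

\begin{proof}[Proof of Claim~\ref{clm:fold}]
Let $g=W(z+z'-z'')$ and $A=W(|z|+|z'|+|z''|)$, with absolute values taken entrywise. Then $|g|\le A$. Write $\hat g=\Fold(y)+\Fold(Wz')-\Fold(Wz'')+\xi$.

Consider a nonempty bucket $\omega$. Let $c$ be a coordinate in it with the largest $A_c$, and let $A'_\omega$ be the second largest entry of $A$ in it, or $0$ if there is none. Each $v\in\{y,Wz',Wz''\}$ satisfies $|v|\le A+14\delta\ell$ entrywise. If $\Fold(v)_\omega\ne v_c$, then $|v_c|\le|\Fold(v)_\omega|\le A'_\omega+14\delta\ell$. It follows that
\begin{equation}\label{eq:bucket}
|\hat g_\omega|\le3A_c+100\delta\ell,\qquad|\hat g_\omega-g_c|\le6A'_\omega+100\delta\ell.
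\end{equation}
An empty bucket has $|\hat g_\omega|\le\delta\ell$. Call a bucket \emph{large} if $A_c\ge Z/3$, let $\Delta$ be the maximum of $A'_\omega$ over large buckets, and put $Y=(6\Delta+100\delta\ell)/Z$.

Use the second inequality in \eqref{eq:bucket} for large buckets and the first for the others. This gives $\|\hat g\|_\infty\le Z+YZ$. For the reverse bound, take a coordinate $c^*$ with $|g_{c^*}|=Z$. Its bucket is large. If $c^*$ is the coordinate $c$ chosen for that bucket, then \eqref{eq:bucket} gives $\|\hat g\|_\infty\ge Z-YZ$. Otherwise $\Delta\ge A_{c^*}\ge Z$, and the same bound is trivial.

It remains to bound the tail of $Y$. Since $(\ell/Z)^p$ has mean $1$, we have $\Prob[\delta\ell>sZ]\le(\delta/s)^p$. Suppose now that $\Delta>sZ$ and $u\ell<Z\le2u\ell$, where $u\in2^{\mathbb Z}$. Then two distinct coordinates $c,c'$ share a bucket and satisfy $A_c\ge u\ell/3$ and $A_{c'}\ge su\ell$. A given pair shares a bucket with probability $1/K$, independently of $W$. The event $Z\le2u\ell$ is increasing in the independent exponential variables, while the two lower bounds are decreasing events. By Harris's inequality, increasing and decreasing events are negatively correlated. Summing over pairs and using \eqref{eq:maxstable}, we obtain
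\[
\Prob[\Delta>sZ]\le\sum_{u\in2^{\mathbb Z}}e^{-(2u)^{-p}}\cdot\frac1K\Bigl(\frac{15}u\Bigr)^p\Bigl(\frac5{su}\Bigr)^p=O\Bigl(\frac1{Ks^p}\Bigr).
\]
Since $1/K=\delta^p$, the claim follows.
\end{proof}

\end{document}
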